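\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}

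\begin{document}

\title[Linearized Stability with Arbitrary Nonlinearities]{Linearized Stability in Age-Structured Diffusive Populations with Arbitrary Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Age-structured diffusive populations are considered whose death, birth, and age transfer processes depend on the whole age profile in an arbitrary differentiable way. For $p$-integrable age profiles, the eigenvalues of the linearization characterize exponential stability for all such nonlinearities if and only if $p=2$. The proof rests on a spectral mapping theorem that needs neither eventual compactness nor a Hilbert space. For the other exponents, the necessary and sufficient additional condition is identified. It holds for all models given by death and birth rates, and it allows the critical case to be reduced to finite dimensions. Instability criteria and counterexamples complete the results.
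\end{abstract}

\maketitle

\section{Introduction}

Let $u=u(t,a,x)$ be the density at time $t\ge0$ of individuals of age $a\in J:=[0,a_m]$, $a_m<\infty$, at position $x$ in a bounded smooth domain $\Omega\subset\R^n$. An individual of age $a$ perceives the others through
$$
\bar u(t,a,x):=\int_0^{a_m}\varrho(a,\sigma)\,u(t,\sigma,x)\,\rd\sigma\,,\qquad \varrho\in L_\infty(J\times J)\,.
$$
A kernel independent of $a$ gives a weighted total population, while other kernels describe cannibalism or age hierarchies. With death rate $m$ and birth rate $b$, the population evolves according to
\begin{subequations}\label{model}
\begin{align}
\partial_tu+\partial_au&=\mathrm{div}_x\big(d(a,x)\nabla_xu\big)-m(\bar u,a)u+\M u\,,\\
u(t,0,x)&=\int_0^{a_m}b(\bar u,a)\,u(t,a,x)\,\rd a\,,
\end{align}
\end{subequations}
subject to Neumann conditions on $\partial\Omega$. The linear operator $\M$ accounts for transfer between ages, such as rejuvenation or clonal offspring that do not start at age zero. A typical example is $(\M u)(a)=\int u(a+h)\,\mu(\rd h)$ with a finite measure $\mu$, where $u$ is extended by zero.

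Without diffusion, the principle of linearized stability goes back to Pr\"uss \cite{Pr83}, see also \cite{Webb}. With diffusion, Walker and Zehetbauer \cite{WZ} derived stability from a negative growth bound of the linearized semigroup. Walker \cite[Theorem~2.2]{Wa} then proved that the eigenvalues of the linearization decide on stability and instability for integrable age profiles. That theorem concerns rates depending on one weighted total population, has no transfer term, and requires several continuity and regularity properties of the linearized rates. This structure is used to show that the linearized semigroup is eventually compact. For an arbitrary bounded perturbation the generator still has compact resolvent \cite{WaNote}, but this alone does not tell whether its eigenvalues control the growth of solutions. For an approach to such equations by integrated semigroups we refer to \cite{DMT}.

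The purpose of this paper is to find out how much structure the principle really needs. The answer depends on the integrability exponent with respect to age. For \eqref{model} it takes the following form, where $s_\phi$ is the supremum of the real parts of the eigenvalues of the linearization at $\phi$.

\begin{prop}\label{P:intro}
Let $q>n$ and $1\le p<\infty$, let $d>0$, $m$, and $b$ be smooth, and let $\M$ be a bounded operator on $L_p(J,L_q(\Omega))$. Consider \eqref{model} in $L_p(J,W_q^1(\Omega))$.
\begin{itemize}
\item[\bf (a)] If $p=2$ or if $\M=0$, then an equilibrium $\phi$ is exponentially stable when $s_\phi<0$ and unstable when $s_\phi>0$.
\item[\bf (b)] If $p\ne2$, then there are $m$, $b$, and $\M$ for which $\phi=0$ is unstable although $s_\phi<0$.
\end{itemize}
\end{prop}

In fact, the particular form of \eqref{model} plays no role. We suppress the spatial variable, write $A(a)$ for the diffusion operator, and study
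\begin{equation}\label{P}
\partial_tu+\partial_au=A(a)u+F(u(t))(a)\,,\qquad u(t,0)=B(u(t))\,,\qquad u(0)=u_0\,,
\end{equation}
where $F$ and $B$ are arbitrary functions of the age profile $u(t)=u(t,\cdot)$.

\section{Main Results}\label{S2}

\subsection*{General Assumptions and Notations}
Let $E_0\ne\{0\}$ be a real Banach space and let $E_1$ be densely and compactly embedded in $E_0$. Spaces are complexified whenever spectra are involved. For $0<\theta<1$ we put $E_\theta:=(E_0,E_1)_\theta$ with an admissible interpolation functor \cite{Am}. We assume that
\begin{equation}\label{A}
A\in C^{\rho_0}\big(J,\mathcal H(E_1,E_0)\big)\quad\text{for some }\rho_0>0\,,
\end{equation}
where $\mathcal H(E_1,E_0)$ consists of the generators of analytic semigroups on $E_0$ with domain $E_1$. The associated parabolic evolution operator is $\Pi(a,\sigma)$. We fix
\begin{equation}\label{exp}
1\le p<\infty\,,\qquad 0\le\gamma\le\alpha<1\,,\qquad \alpha-\gamma<1/p\,,
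\end{equation}
and set
$$
X_\theta:=L_p(J,E_\theta)\,,\qquad X:=X_\alpha\,,\qquad Y:=X_0\times E_\gamma\,.
$$
The pair $\cF:=(F,B)$ maps an open subset of the phase space $X$ into $Y$. The setting of \cite{Wa} corresponds to $p=1$ and $\gamma=0$. The letter $c$ denotes positive constants that may change from line to line.

\subsection*{Well-Posedness}
For $\psi\in X_0$ and $y=(f,g)\in C([0,T],Y)$ define
\begin{align*}
[S(t)\psi](a)&:=\mathbf 1_{\{a>t\}}\,\Pi(a,a-t)\psi(a-t)\,,\\
[(\cK y)(t)](a)&:=\Big[\int_0^tS(t-s)f(s)\,\rd s\Big](a)+\mathbf 1_{\{a<t\}}\,\Pi(a,0)g(t-a)\,.
\end{align*}
As in \cite{Wa,WZ}, a solution to \eqref{P} is a function $u\in C([0,T],X)$ satisfying the equation integrated along characteristics,
\begin{equation}\label{mild}
u=S(\cdot)u_0+\cK\cF(u)\,.
\end{equation}

\begin{prop}\label{P:wp}
If $\cF:X\to Y$ is Lipschitz continuous, then \eqref{P} has a unique global solution for each $u_0\in X$. The solutions form a semiflow and are Lipschitz continuous in $u_0$, uniformly on bounded time intervals.
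\end{prop}

\subsection*{Linearized Stability and Instability}
Let $\phi\in X$ be an equilibrium, that is, a constant solution. Our only standing assumption on the nonlinearities is that
\begin{equation}\label{F}
\cF\text{ is Lipschitz continuous near $\phi$ and Fr\'echet differentiable at $\phi$.}
\end{equation}
We write
$$
L=(F',B'):=\cF'(\phi)\in\ml(X,Y)\,,\qquad \cR(w):=\cF(\phi+w)-\cF(\phi)-Lw\,.
$$
Stability is understood in the sense of Lyapunov in $X$. The equilibrium is \emph{exponentially stable} if $\|u(t)-\phi\|_X\le ce^{-\omega t}\|u_0-\phi\|_X$ for some $\omega>0$, all $t\ge0$, and all $u_0$ near $\phi$. These notions are local. We may therefore compose $\cR$ with the radial retraction onto a small ball, so that Proposition~\ref{P:wp} applies.

Let $\Sigma$ be the set of \emph{eigenvalues}, that is, of those $\lambda\in\C$ for which
\begin{equation}\label{EV}
\lambda w+\partial_aw=A(a)w+F'w\,,\qquad w(0)=B'w\,,
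\end{equation}
has a mild solution $w\in X\setminus\{0\}$. Put $s_\phi:=\sup\re\Sigma\in[-\infty,\infty)$.

We call $\D\in\ml(X,X_0)$ \emph{dominated} if there is $k\in L_p(J)$ such that, for each $\psi\in X$,
$$
\|(\D\psi)(a)\|_{E_0}\le k(a)\|\psi\|_X\quad\text{for almost all }a\in J\,.
$$
For $p\neq2$ the following condition turns out to be decisive:
\begin{itemize}
\item[(Q)] $F'=\M+\D$, where $\D$ is dominated and the problem without births, $\partial_tv+\partial_av=A(a)v+\M v$, $v(t,0)=0$, is exponentially stable in $X$.
\end{itemize}
Our main theorem reads as follows.

\begin{thm}\label{T:main}
Assume \eqref{A}, \eqref{exp}, and \eqref{F}.
\begin{itemize}
\item[\bf (a)] If $p=2$, then $\phi$ is exponentially stable if and only if $s_\phi<0$. For any $p$, it is exponentially stable if and only if {\rm(Q)} holds and $\re\lambda<0$ for all $\lambda\in\Sigma$.

\item[\bf (b)] If $s_\phi>0$, then $\phi$ is unstable in each of the following cases:
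\begin{itemize}
\item[(i)] $\|\cR(w)\|_Y=O(\|w\|_X^{1+\vartheta})$ as $w\to0$ for some $\vartheta>0$, e.g.\ $\cF\in C^2$;
\item[(ii)] {\rm(Q)} holds;
\item[(iii)] $p=2$, and the closure of $\re\Sigma$ does not contain $[0,s_\phi]$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)} there are a neighborhood of $\phi$ and a proper closed subspace $X^-\subset X$ such that, for each $\psi\notin X^-$ and all small $\delta>0$, the solution starting at $\phi+\delta\psi$ leaves this neighborhood.

\item[\bf (c)] Let $s_\phi=0$, let {\rm(Q)} hold, and let $\Lip(\cR|_{\{\|w\|\le r\}})\to0$ as $r\to0$. Then the spectral subspace $X_c$ of the purely imaginary eigenvalues has finite dimension. There is a Lipschitz map $h:X_c\to X$ with $h(\xi)=o(\|\xi\|)$ such that $\phi$ is stable, asymptotically stable, or unstable if and only if the same is true of the zero solution of
\begin{equation}\label{red}
\xi'=\G_c\xi+\mathcal P\cR\big(\xi+h(\xi)\big)\,.
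\end{equation}
Here $\G_c$ is the linearization on $X_c$, and $\mathcal P\in\ml(Y,X_c)$ is given by \eqref{calP}.
\end{itemize}
\end{thm}

For instance, if $X_c$ is spanned by one eigenfunction $w$ and $\cF\in C^2$, then \eqref{red} shows that $\phi$ is unstable whenever $\mathcal P\cF''(\phi)[w,w]\ne0$. Models without age transfer always satisfy (Q):

\begin{cor}\label{C:rates}
Assume \eqref{A} and \eqref{exp}, and let $\phi$ be an equilibrium for
$$
F(u)(a)=-m(u,a)u(a)\,,\qquad B(u)=\int_0^{a_m}b(u,a)u(a)\,\rd a\,,
$$
where $m:X\to L_\infty(J,\ml(E_\alpha,E_0))$ and $b:X\to L_\infty(J,\ml(E_\alpha,E_\gamma))$ are Lipschitz continuous near $\phi$ and differentiable at $\phi$. Then \eqref{F} and {\rm(Q)} hold, and the linearized semigroup is compact for $t\ge2a_m$.
\end{cor}

For $p=1$ and $\gamma=0$, Theorem~\ref{T:main} and Corollary~\ref{C:rates} contain \cite[Theorem~2.2]{Wa}. The rates may now depend on the whole profile, and the further assumptions made there on the linearized rates, on positivity, and on the regularity of $\phi$ are not needed. Part (c) settles the case $s_\phi=0$, which is not treated in \cite{Wa}. Moreover, in the ordered setting of \cite{Wa} the positive cone spans a dense subspace of $X$, because $E_1=(\lambda-A(0))^{-1}E_0$ is spanned by positive elements. Hence the instability in (b) is realized by initial values $u_0\ge\phi$.

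Neither the restriction $p=2$ in (a) nor the proviso in (b) can be dropped, whatever the diffusion operator is.

\begin{thm}\label{T:sharp}
Assume \eqref{A} and \eqref{exp}, and let $B=0$.
\begin{itemize}
\item[\bf (a)] If $p\ne2$ and $N>0$, then there is $F\in\ml(X_0)$ such that $\phi=0$ is unstable although $s_\phi\le-N$.
\item[\bf (b)] If $p=2$, then there is a Lipschitz map $F:X\to X_0$, differentiable at the equilibrium $\phi=0$, such that $\phi$ is stable although $s_\phi>0$.
\end{itemize}
\end{thm}

For $p=1$, the failure in (a) even occurs for a positivity preserving equation and nonnegative data, see Proposition~\ref{P:pos}. One question remains open. The map $F$ constructed for (b) is not $C^1$, and we do not know whether a $C^1$ example exists.

The key to the case $p=2$ is Theorem~\ref{T:smt} below. Its closest predecessor known to us is Renardy's theorem \cite{Re} on bounded perturbations of certain normal operators in Hilbert space. Here $E_0$ is any Banach space, so the theorem of Gearhart and Pr\"uss \cite{Ge,Pr84} is not available. As in \cite{Pr84,LM}, we pass to periodic Fourier multipliers, and we use the compactness supplied by the diffusion to reduce their estimate to Parseval's identity. Theorem~\ref{T:sharp}(a) relies on the Wiener--Pitt phenomenon \cite{WP} in its $L_p$-form, which is due to Igari \cite{Ig}, see also \cite{Za}. The idea of stabilizing an equilibrium on a sequence of shells, used for Theorem~\ref{T:sharp}(b), is taken from Rodrigues and Sol\`a-Morales \cite{RS}.

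\subsection*{Paper Outline}
Section~\ref{S3} is devoted to the linearized problem, and Section~\ref{S4} to the proof of Theorem~\ref{T:main}. Section~\ref{S5} contains the applications and the counterexamples. Two constructions needed there are carried out in the appendices.

\section{The Linear Problem}\label{S3}

\subsection{Preliminaries}
Fix $\beta\in(\alpha,1)$ and $\kappa$ with $\beta-\gamma<\kappa<1/p$. We use the following facts from \cite[I.2.11, II.2.1, II.Lemma~5.1.3]{Am}. The embedding $E_\beta\hookrightarrow E_\alpha$ is dense and compact; in particular, $X$ is separable. The operator $\Pi(a,\sigma)$ is strongly continuous on $E_\alpha$ for $\sigma\le a$ and norm continuous in $\ml(E_0,E_1)$ for $\sigma<a$. Finally,
\begin{equation}\label{Pi}
\|\Pi(a,\sigma)\|_{\ml(E_\alpha)}+(a-\sigma)^\beta\|\Pi(a,\sigma)\|_{\ml(E_0,E_\beta)}+a^\kappa\|\Pi(a,0)\|_{\ml(E_\gamma,E_\beta)}\le c\,.
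\end{equation}

For each $\ve>0$ there are a finite dimensional space $V\subset E_\alpha$, a Borel map $\pi:E_\beta\to V$, and a bounded linear map $\ell$ from $E_\alpha$ into a Euclidean space such that
\begin{equation}\label{net}
\|z-\pi(z)\|_{E_\alpha}\le\ve\|z\|_{E_\beta}\,,\qquad \|z\|_{E_\alpha}\le2\ve\|z\|_{E_\beta}+|\ell z|\,,\qquad z\in E_\beta\,.
\end{equation}
Indeed, take a finite $\ve$-net $(z_j)$ in $E_\alpha$ for the unit ball of $E_\beta$. Put $\pi(z):=\|z\|_{E_\beta}z_j$ with the first $z_j$ within distance $\ve$ of $z/\|z\|_{E_\beta}$, and let the components of $\ell$ be norming functionals of the $z_j$.

The family $S$ is a strongly continuous semigroup on $X$ that vanishes for $t\ge a_m$, and $\|S(t)\|_{\ml(X_0,X_\beta)}\le ct^{-\beta}$. By \eqref{Pi} and dominated convergence, $\cK$ maps $C([0,T],Y)$ into $C([0,T],X_\beta)$, and
\begin{equation}\label{Kest}
e^{-\omega t}\|(\cK y)(t)\|_{X_\beta}\le\delta(\omega)\sup_{s\le t}e^{-\omega s}\|y(s)\|_Y\,,
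\end{equation}
where $\delta(\omega):=c\|e^{-\omega a}a^{-\beta}\|_{L_1(J)}+c\|e^{-\omega a}a^{-\kappa}\|_{L_p(J)}$ tends to $0$ as $\omega\to\infty$.

\begin{proof}[Proof of Proposition~\ref{P:wp}]
By \eqref{Kest}, the right-hand side of \eqref{mild} is a contraction for the norm $\sup_te^{-\omega t}\|u(t)\|_X$ if $\omega$ is large. The semiflow property follows from uniqueness and the identity $(\cK y)(t+s)=S(t)(\cK y)(s)+(\cK y(s+\cdot))(t)$.
\end{proof}

In particular, $v=S(\cdot)\psi+\cK Lv$ defines a strongly continuous semigroup $v(t)=\T(t)\psi$ on $X$. Let $\G$ be its generator. When $L$ is replaced by $(\M,0)$, we denote the semigroup by $\T_\M$. Put $\iota\psi:=(\psi,0)\in Y$ and
$$
[K(\lambda)(f,g)](a):=e^{-\lambda a}\Pi(a,0)g+\int_0^ae^{-\lambda(a-\sigma)}\Pi(a,\sigma)f(\sigma)\,\rd\sigma\,.
$$
Then \eqref{EV} means $w=K(\lambda)Lw$. The Laplace transforms of $S(\cdot)\psi$ and $\cK y$ are $K(\lambda)\iota\psi$ and $K(\lambda)\hat y(\lambda)$. For $p=1$ and integral birth laws, the next lemma is essentially contained in \cite{WaSG,WaNote}.

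\begin{lem}\label{L:gen}
The function $K:\C\to\ml(Y,X)$ is entire with compact values, and $\|K(\lambda)\|\le c\,\delta(\re\lambda)$. For all $\lambda\in\C$ and $w,\psi\in X$,
\begin{equation}\label{gen}
w\in\mathrm{dom}(\G)\ \text{ and }\ (\lambda-\G)w=\psi\quad\Longleftrightarrow\quad w=K(\lambda)(Lw+\iota\psi)\,.
\end{equation}
Moreover, $\sigma(\G)=\Sigma$. For $\lambda,\mu\notin\Sigma$, the operator $Q(\lambda):=(1-K(\lambda)L)^{-1}K(\lambda)$ satisfies
\begin{equation}\label{res}
(\lambda-\G)^{-1}=Q(\lambda)\iota\,,\qquad Q(\mu)=Q(\lambda)+(\lambda-\mu)(\lambda-\G)^{-1}Q(\mu)\,.
\end{equation}
\end{lem}

\begin{proof}
Analyticity and the bound follow from \eqref{Pi} and Young's inequality. Cutting off the kernels near $a=0$ and near $\sigma=a$ changes $K(\lambda)$ by an operator of small norm. The remaining kernels are norm continuous with compact values in $\ml(E_0,E_\alpha)$. They are thus uniform limits of compact-valued step functions on rectangles, and such step functions define compact operators. Hence $K(\lambda)$ is compact.

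For large $\re\lambda$ we have $\|K(\lambda)L\|<1$, and \eqref{gen} follows by Laplace transformation. Since $K(\mu)(f,g)$ is the mild solution of $\partial_aw=(A(a)-\mu)w+f$, $w(0)=g$, we have
\begin{equation}\label{shift}
w=K(\mu)y\quad\Longleftrightarrow\quad w=K(\lambda)\big(y+(\lambda-\mu)\iota w\big)\,.
\end{equation}
This extends \eqref{gen} to all $\lambda$. The Fredholm alternative now gives $\sigma(\G)=\Sigma$ and the first formula in \eqref{res}. The second one is \eqref{shift} applied to $w=Q(\mu)y=K(\mu)(Lw+y)$.
\end{proof}

By \eqref{gen}, adding an operator from $\ml(X)$ to $F'$ adds the same operator to $\G$.

\subsection{A Spectral Mapping Theorem}
We first show that the inverse of $1-K(\lambda)L$ cannot blow up at high frequencies unless there are eigenvalues nearby. This holds for every $p$.

\begin{prop}\label{P:bound}
For all $\omega\in\R$ and $\ve>0$, the operators $(1-K(\lambda)L)^{-1}$ are uniformly bounded on the set $\{\re\lambda\ge\omega,\ \mathrm{dist}(\lambda,\Sigma)\ge\ve\}$.
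\end{prop}

\begin{proof}
Suppose that the norms tend to infinity along a sequence $\xi_n+i\eta_n$ in this set. By Lemma~\ref{L:gen}, the real parts are bounded, and we may assume $\xi_n\to\xi$. Let $U_n$ be the isometry of multiplication by $e^{i\eta_na}$. The definition of $K$ gives
$$
U_nK(z+i\eta_n)LU_n^{-1}=K(z)L_n=:C_n(z)\,,\qquad L_n:=(U_nF'U_n^{-1},B'U_n^{-1})\,,
$$
and $(L_n)$ is bounded in $\ml(X,Y)$. Thus $1-C_n(z)$ is invertible for $|z-\xi|\le\ve/2$ and large $n$, while $\|(1-C_n(\xi_n))^{-1}\|\to\infty$.

Each $K(z)$ is compact, $X$ is separable, and $(z,\psi)\mapsto C_n(z)\psi$ is locally Lipschitz, uniformly in $n$. A diagonal argument therefore yields a subsequence with $C_n(z)\psi\to C(z)\psi$ for every $\psi\in X$, locally uniformly in $z\in\C$. The limit $C$ is entire. Each $C(z)$ is compact, since it maps the unit ball into the closure of the image of a ball under $K(z)$. Also $\|C(z)\|<1$ for large real $z$. By the analytic Fredholm theorem \cite[XI.8]{GGK}, $1-C(z)$ is invertible outside a discrete set. Choose a circle $\Gamma$ with center $\xi$ and radius at most $\ve/2$ that avoids this set.

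By the maximum principle, $\sup_{z\in\Gamma}\|(1-C_n(z))^{-1}\|\to\infty$. Hence there are $z_n\in\Gamma$ and unit vectors $\psi_n$ with $\psi_n-C_n(z_n)\psi_n\to0$. Along a subsequence, $z_n\to z\in\Gamma$ and thus $\psi_n-K(z)L_n\psi_n\to0$. As $K(z)$ is compact, a further subsequence of $(\psi_n)$ converges to a unit vector $\psi$. Then $\psi=C(z)\psi$, contrary to the choice of $\Gamma$.
\end{proof}

\begin{thm}\label{T:smt}
If $p=2$, then for every $L\in\ml(X,Y)$ and $\tau>0$,
$$
\sigma(\T(\tau))\setminus\{0\}=\overline{e^{\tau\Sigma}}\setminus\{0\}\,.
$$
In particular, the growth bound of $\T$ equals $s_\phi$.
\end{thm}

\begin{proof}
The inclusion $\supset$ holds for all semigroups. Let $e^{\mu\tau}\notin\overline{e^{\tau\Sigma}}$, and put $\lambda_k:=\mu+2\pi ik/\tau$ and $C_k:=K(\lambda_k)L$ for $k\in\Z$. By Proposition~\ref{P:bound}, the operators $(1-C_k)^{-1}$ are uniformly bounded.

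{\bf (i)} Let $Z_\theta:=L_2(\R/\tau\Z,X_\theta)=L_2((0,\tau)\times J,E_\theta)$ and $Z:=Z_\alpha$. The Fourier multiplier with symbol $C_k$ is
$$
(\cC v)(t,a)=\Big[\int_0^{a_m}e^{-\mu s}S(s)F'v(t-s)\,\rd s\Big](a)+e^{-\mu a}\Pi(a,0)B'v(t-a)\,.
$$
By \eqref{Pi}, Young's inequality, and Fubini's theorem, it maps $Z$ boundedly into $Z_\beta$. Let $c_1\ge1$ bound its norms in $\ml(Z,Z_\beta)$ and $\ml(Z)$. Let $\mathcal I_N$ be the Fej\'er mean, with symbol $(1-|k|/N)_+$, and let $\cM_N$ have the symbol $(1-|k|/N)_+(1-C_k)^{-1}$. Then $m_N:=\|\cM_N\|_{\ml(Z)}$ is finite, and
\begin{equation}\label{MN}
\cM_N=\mathcal I_N(1+\cC)+\cC\cM_N\cC\,.
\end{equation}

{\bf (ii)} We claim that $\sup_Nm_N<\infty$. Use \eqref{net} with $\ve:=1/(10c_1^2)$. For $\|v\|_Z\le1$ write $\cC v=h_1+h_2$ with $h_1:=\pi\circ\cC v$. Then $h_1$ takes values in $V$, and we have $\|h_2\|_Z\le\ve c_1$ and $\|h_1\|_Z\le2c_1$. Consequently,
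$$
\|\cC\cM_Nh_2\|_Z\le\ve c_1^2m_N\,,\qquad \|\cC\cM_Nh_1\|_Z\le4\ve c_1^2m_N+\|\ell\,\cC\cM_Nh_1\|_{L_2}\,.
$$
After renorming $V$, the symbol of $\ell\,\cC\cM_N$ restricted to $L_2(J,V)$ acts between Hilbert spaces, and it is bounded uniformly in $k$ and $N$. By Parseval's identity, the last term is at most a constant independent of $N$. Since $\|\mathcal I_N\|\le1$, \eqref{MN} gives $m_N\le c+m_N/2$, which proves the claim.

{\bf (iii)} Given $\psi\in X$, set $\zeta:=\psi-e^{-\mu\tau}\T(\tau)\psi$ and, for $0<t<\tau$,
$$
v(t):=e^{-\mu t}\T(t)\psi\,,\qquad h(t):=\sum_{j\ge0}e^{-\mu(t+j\tau)}S(t+j\tau)\zeta\,.
$$
The sum is finite, so $\|h\|_Z\le c\|\zeta\|_X$. The Fourier coefficients of $v$ and $h$ are $\tau^{-1}(\lambda_k-\G)^{-1}\zeta$ and $\tau^{-1}K(\lambda_k)\iota\zeta$. Hence $\mathcal I_Nv=\cM_Nh$ by \eqref{res}, and letting $N\to\infty$ gives $\|v\|_Z\le c\|\zeta\|_X$. Since $\|\T(\tau)\psi\|_X\le c\|v(t)\|_X$ for $0<t<\tau$, we obtain $\|\psi\|_X\le c\|\zeta\|_X$. Thus $e^{\mu\tau}-\T(\tau)$ is bounded below. Its range is dense, because the spectral mapping theorem always holds for the residual spectrum \cite[IV.3.7]{EN}.
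\end{proof}

\subsection{Dominated Perturbations}
We return to arbitrary $p$. The use of weak compactness in what follows is familiar from transport theory \cite{Weis}. For related estimates of essential growth rates see \cite{DLM}. We write $r(\cdot)$ for the spectral radius and $r_{\rm ess}(\cdot)$ for the essential spectral radius.

\begin{prop}\label{P:dom}
Let $F'=\M+\D$ with $\D$ dominated, and let $T>0$. Then $W:=\T(T)-\T_\M(T)$ is weakly compact and maps weakly null sequences to null sequences. In particular, $W^2$ is compact, and
\begin{equation}\label{ress}
r_{\rm ess}(\T(T))\le r(\T_\M(T))\,,\qquad r_{\rm ess}(\T_\M(T))\le r(\T(T))\,.
\end{equation}
\end{prop}

\begin{proof}
For $\psi\in X$ put $\eta_\psi:=\cK(\D\T(\cdot)\psi,B'\T(\cdot)\psi)$, and let $\mathcal Vv:=\cK(\M v,0)$. The difference $v:=\T(\cdot)\psi-\T_\M(\cdot)\psi$ solves $v=\eta_\psi+\mathcal Vv$. By \eqref{Kest}, $1-\mathcal V$ is invertible on $C([0,T],X)$. For a finite $\nu>\max\{p,1/(1-\beta)\}$, H\"older's inequality shows that $\mathcal V$ maps $L_\nu((0,T),X)$ boundedly into $C([0,T],X)$. Since $v=\eta_\psi+(1-\mathcal V)^{-1}\mathcal V\eta_\psi$, it suffices to prove the first two assertions for the operator
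$$
X\to X\times L_\nu((0,T),X)\,,\qquad \psi\mapsto(\eta_\psi(T),\eta_\psi)\,.
$$

{\bf (i)} For $\|\psi\|_X\le1$ and $t\le T$, \eqref{Pi} yields, almost everywhere,
$$
\|\eta_\psi(t,a)\|_{E_\beta}\le H(a):=c\,a^{-\kappa}+c\int_0^a(a-\sigma)^{-\beta}k(\sigma)\,\rd\sigma\,,
$$
and $H\in L_p(J)$. With $\pi$ from \eqref{net}, the function $\mathbf 1_{\{H\le n\}}\pi(\eta_\psi(t))$ differs from $\eta_\psi(t)$ in $X$ by at most $\ve\|H\|_{L_p}+c\|H\mathbf 1_{\{H>n\}}\|_{L_p}$. These approximations are uniformly bounded and take values in $V$. They therefore form bounded sets in the reflexive spaces $L_\nu(J,V)$ and $L_\nu((0,T)\times J,V)$, which embed into $X$ and $L_\nu((0,T),X)$. So the image of the unit ball lies within arbitrarily small distance of weakly compact sets. By Grothendieck's criterion \cite[XIII, Lemma~2]{Di}, it is relatively weakly compact.

{\bf (ii)} There are $\D_a\in\ml(X,E_0)$ such that, for each $\psi$, $(\D\psi)(a)=\D_a\psi$ almost everywhere. To see this, define $\D_a$ outside one null set on a countable dense $\mathbb Q$-linear subspace of $X$, and extend it using the bound $k(a)$.

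Now let $\psi_n\rightharpoonup0$. For every $s$ we then have $B'\T(s)\psi_n\rightharpoonup0$ in $E_\gamma$, and $(\D\T(s)\psi_n)(a)\rightharpoonup0$ in $E_0$ for almost all $a$. The operators $\Pi(a,\sigma):E_0\to E_\alpha$ with $\sigma<a$ are compact and turn this into norm convergence. Dominated convergence, first in $a$ and then in $s$, gives $\eta_{\psi_n}(t)\to0$ in $X$ for every $t\le T$. Hence also $\eta_{\psi_n}\to0$ in $L_\nu((0,T),X)$.

{\bf (iii)} For every $C\in\ml(X)$ the operator $(CW)^2$ is now compact, so $1\pm CW$ is Fredholm. Taking for $C$ a resolvent of $\T_\M(T)$ or of $\T(T)$ proves \eqref{ress}.
\end{proof}

Under (Q), the essential growth bound $\omega_{\rm ess}$ of $\T$ is thus negative. We recall from \cite[IV.2.11]{EN} that the growth bound of a semigroup is the maximum of $\omega_{\rm ess}$ and the spectral bound. Moreover, for $\omega>\omega_{\rm ess}$ the spectrum of the generator in $\{\re\lambda\ge\omega\}$ is finite, with a spectral projection of finite rank. On the kernel of this projection the growth bound is therefore smaller than $\omega$.

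\section{The Nonlinear Problem: Proof of Theorem~\ref{T:main}}\label{S4}

Let $\Phi_t(x)+\phi$ be the solution with initial value $x+\phi$. Put $M:=\T(1)$ and $\cN:=\Phi_1-M$. The function $w(t)=\Phi_t(x)$ satisfies $w=S(\cdot)x+\cK(Lw+\cR(w))$, and hence
$$
w-\T(\cdot)x=(1-\cK L)^{-1}\cK\cR(w)\quad\text{in }C([0,1],X)\,.
$$
Together with Proposition~\ref{P:wp} this gives $\cN(x)=o(\|x\|)$, and $\cN(x)=O(\|x\|^{1+\vartheta})$ in case (b)(i). In case (c), $\Lip\cN$ is as small as we wish if $\cR$ is cut off outside a sufficiently small ball. The stability properties of $\phi$ are those of the fixed point $0$ of $\Phi_1$. From here on the arguments follow classical lines, see \cite{DS,He,CHT,MR}.

\subsection*{Proof of Theorem~\ref{T:main}(a): Stability}
If $r(M)<1$, then $M$ is a strict contraction in an equivalent norm, so $\phi$ is exponentially stable. Conversely, differentiating the estimate $\|\Phi_1^n(x)\|\le ce^{-\omega n}\|x\|$ at $x=0$ gives $r(M)<1$. For $p=2$, the assertion now follows from Theorem~\ref{T:smt}.

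For arbitrary $p$, if (Q) holds and $\re\Sigma\subset(-\infty,0)$, then $r(M)<1$ by the facts recalled at the end of Section~\ref{S3}. Conversely, let $r(M)<1$. Then $s_\phi<0$, and \eqref{ress} with $\D=0$ shows that $\T_{F'}$ has negative essential growth bound. Its spectral projection $P_0$ for $\{\re\lambda\ge0\}$ has finite rank and is therefore dominated. For large $\Lambda$, the semigroup $\T_{F'-\Lambda P_0}(t)=\T_{F'}(t)e^{-\Lambda tP_0}$ decays exponentially. Thus (Q) holds with $\D=\Lambda P_0$.\qed

\subsection*{Proof of Theorem~\ref{T:main}(b): Instability}
Note that $r(M)\ge e^{s_\phi}>1$. Case (i) follows from the next lemma, which is \cite[Theorem~5.1.5]{He}. We include a proof, since the last statement is needed later.

\begin{lem}\label{L:henry}
Let $M$ be a bounded operator on a Banach space with $r(M)>1$, and let $\Phi(x)=Mx+O(\|x\|^{1+\vartheta})$ with $\vartheta>0$. Then $0$ is unstable for $\Phi$. In a Banach lattice, it is unstable with respect to positive initial values.
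\end{lem}

\begin{proof}
Choose $1<\rho<r(M)<\rho_1<\rho^{1+\vartheta}$. Since $\rho^{-n}\|M^n\|\to\infty$, there are infinitely many $n$ with $\|M^k\|\le\rho^{k-n}\|M^n\|$ for all $k\le n$. For such $n$ pick $\psi$ with $\|\psi\|\le1$ and $\|M^n\psi\|\ge\|M^n\|/4$. In a lattice we can take $\psi\ge0$. Let $x_0:=\delta\psi/\|M^n\|$ and $x_k:=\Phi^k(x_0)$. If $k\le n$ and $\|x_j\|\le2\delta\rho^{j-n}$ for $j<k$, then
$$
\|x_k-M^kx_0\|\le c\sum_{j<k}\rho_1^{k-1-j}(2\delta\rho^{j-n})^{1+\vartheta}\le c\,\delta^{1+\vartheta}\rho^{k-n}\le\frac\delta8\rho^{k-n}\,,
$$
provided that $\delta$ is small, independently of $n$. By induction this holds for all $k\le n$. Hence $\|x_n\|\ge\delta/8$, while $\|x_0\|\le\delta\rho^{-n}$.
\end{proof}

In cases (ii) and (iii), some circle of radius $\rho\in(1,e^{s_\phi})$ does not meet $\sigma(M)$. This follows from the end of Section~\ref{S3} and from Theorem~\ref{T:smt}, respectively. Let $P\ne0$ be the spectral projection for the part of $\sigma(M)$ outside the circle, and put $X^-:=\ker P$. There are $\ve>0$ and an equivalent norm with $|x|=\max\{|Px|,|(1-P)x|\}$ such that
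$$
|MPx|\ge(\rho+\ve)|Px|\,,\qquad |M(1-P)x|\le(\rho-\ve)|(1-P)x|\,.
$$
Choose $r>0$ with $|\cN(x)|\le\ve|x|$ for $|x|\le r$. If $|x|=|Px|\le r$, then
$$
|P\Phi_1(x)|\ge\rho|x|\ge|(1-P)\Phi_1(x)|\,.
$$
So every orbit through a nonzero point of the cone $\{|x|=|Px|\}$ leaves the ball of radius $r$. If $P\psi\ne0$, then $M^n\psi$ lies in the interior of this cone for some $n$. So does $\Phi_1^n(\delta\psi)=\delta M^n\psi+o(\delta)$ for small $\delta>0$.\qed

\subsection*{Proof of Theorem~\ref{T:main}(c): The Critical Case}
Let $P$ be the spectral projection onto $X_c$, which has finite rank by (Q), and let $\G_c:=\G|_{X_c}$. By \eqref{res}, the operator
\begin{equation}\label{calP}
\mathcal P:=(\lambda-\G_c)PQ(\lambda)\in\ml(Y,X_c)
\end{equation}
does not depend on $\lambda\notin\Sigma$. The Laplace transform of $w(t)=\Phi_t(x)$ equals $(\lambda-\G)^{-1}x+Q(\lambda)\widehat{\cR(w)}$. Applying $(\lambda-\G_c)P$ and inverting the transform, we get
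\begin{equation}\label{Pw}
(Pw)'=\G_cPw+\mathcal P\cR(w)\,.
\end{equation}

Choose $\rho$ with $r(M|_{\ker P})<\rho<1$. Let $\mathcal Z$ be the space of sequences $(z_n)_{n\in\Z}$ in $X$ with finite norm $\sup_n\rho^{-n}\|z_n\|$. For $f\in\mathcal Z$, the equation $z_{n+1}=Mz_n+f_n$ has the unique solution $z=\mathcal Gf\in\mathcal Z$, where
$$
(\mathcal Gf)_n:=\sum_{j<n}M^{n-1-j}(1-P)f_j-\sum_{j\ge n}M^{n-1-j}Pf_j\,.
$$
The operator $\mathcal G$ is bounded, and we may assume that $\|\mathcal G\|\Lip\cN\le1/2$.

{\bf (i)} Let $\mathcal W$ be the set of end points $x_0$ of those orbits $(x_n)_{n\le0}$ of $\Phi_1$ for which $\sup_{n\le0}\rho^{-n}\|x_n\|<\infty$. Each $\Phi_t$ is Lipschitz, fixes $0$, and commutes with $\Phi_1$, so $\Phi_t(\mathcal W)\subset\mathcal W$. The orbits in question with $Px_0=\xi$ are the solutions, in this weighted space, of
$$
x_n=M^n\xi+(\mathcal Gf)_n\quad(n\le0)\,,\qquad f_j:=\mathbf 1_{\{j<0\}}\cN(x_j)\,.
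$$
By the contraction principle there is exactly one solution, and it is Lipschitz in $\xi$. Hence $\mathcal W=\{\xi+h(\xi)\,;\,\xi\in X_c\}$ with the Lipschitz map
$$
h(\xi):=\sum_{j<0}M^{-1-j}(1-P)\cN(x_j)\,.
$$
Since $\|x_j\|\le c\rho^j\|\xi\|$, dominated convergence gives $h(\xi)=o(\|\xi\|)$. By \eqref{Pw}, the semiflow on $\mathcal W$ is given by \eqref{red}.

{\bf (ii)} For $x\in X$ put $x_n:=\Phi_1^n(x)$ if $n\ge0$ and $x_n:=0$ if $n<0$. By the contraction principle,
$$
z_{n+1}=Mz_n+\cN(x_n+z_n)-\cN(x_n)-\mathbf 1_{\{n=-1\}}x
$$
has a solution $z\in\mathcal Z$ of norm at most $c\|x\|$. Then $(x_n+z_n)_{n\in\Z}$ is an orbit of $\Phi_1$, so $x^*:=x+z_0\in\mathcal W$. Moreover,
$$
\|x^*\|\le c\|x\|\,,\qquad \|\Phi_t(x)-\Phi_t(x^*)\|\le c\rho^t\|x\|\,,\quad t\ge0\,.
$$
Thus $0$ is stable, or asymptotically stable, in $X$ exactly if it is so in $\mathcal W$.\qed

\section{Examples}\label{S5}

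\subsection*{Vital Rates and Age Transfer}

\begin{proof}[Proof of Corollary~\ref{C:rates}]
The product rule gives \eqref{F} and $F'=\M+\D$, where
$$
(\M\psi)(a)=-m(\phi,a)\psi(a)\,,\qquad (\D\psi)(a)=-[m'(\phi)\psi](a)\,\phi(a)\,.
$$
The operator $\D$ is dominated with $k(a)=\|m'(\phi)\|\,\|\phi(a)\|_{E_\alpha}$. Since $\M$ is local in age, all Picard iterates for $\T_\M(t)\psi$ vanish for $a<t$. Hence $\T_\M(a_m)=0$, and (Q) holds. By Proposition~\ref{P:dom}, $\T(2a_m)=\T(a_m)^2$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:intro}]
Take $E_0=L_q(\Omega)$, let $E_1$ be the Neumann subspace of $W_q^2(\Omega)$, and choose $\alpha=\gamma=1/2$ with complex interpolation. Then \eqref{A} holds, and $E_{1/2}=W_q^1(\Omega)$ is a Banach algebra on which smooth functions act smoothly. Since $u\mapsto\bar u$ is bounded from $X$ into $L_\infty(J,E_{1/2})$, we have $\cF\in C^2$. Part (a) follows from Theorem~\ref{T:main} and Corollary~\ref{C:rates}. Part (b) is Theorem~\ref{T:sharp}(a) with $m=b=0$ and $\M=F$.
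\end{proof}

\subsection*{Equations on the Circle}
All our counterexamples come from an embedding of equations on $\Ci:=\R/\Z$ into \eqref{P}. After rescaling time and age we may assume $a_m=2$. Let $\chi(a):=\min\{a,1\}$, and choose $\mathsf e\in E_1$ and $\mathsf e'\in E_0'$ with $\langle\mathsf e',\mathsf e\rangle=1$. Identifying functions on $\Ci$ with periodic functions, define $\cE\in\ml(L_p(\Ci),X)$, $\cJ\in\ml(X_0,L_p(\Ci))$, and $F_*\in\ml(X_0)$ by
\begin{gather*}
(\cE U)(a):=\chi(a)U(a)\mathsf e\,,\qquad (\cJ\psi)(\theta):=\langle\mathsf e',\psi(1+\theta)\rangle\quad(0\le\theta<1)\,,\\
(F_*\psi)(a):=(\cJ\psi)(a)\big(\chi'(a)\mathsf e-\chi(a)A(a)\mathsf e\big)\,.
\end{gather*}
Then $\cJ\cE=1$, so $\cE$ has closed range. Let $\omega_*$ be the growth bound of $\T_{F_*}$, and let $\mathsf R(t)U:=U(\cdot-t)$.

\begin{lem}\label{L:circle}
{\bf (a)} If $U$ is a mild solution of $\partial_tU+\partial_\theta U=f$ with $f\in C([0,T],L_p(\Ci))$, then $u=\cE U$ solves
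$$
\partial_tu+\partial_au=A(a)u+F_*u+\cE f\,,\qquad u(t,0)=0\,.
$$

{\bf (b)} Let $\sM$ be a Fourier multiplier on $L_p(\Ci)$ with symbol $\hat\sM$, and let $L=(F_*+\cE\sM\cJ,0)$. Then $\T(t)\cE=\cE\mathsf R(t)e^{t\sM}$, and every $\lambda\in\Sigma$ satisfies
$$
\re\lambda\le\max\Big\{\omega_*,\sup_n\re\hat\sM(n)\Big\}\,.
$$
\end{lem}

\begin{proof}
For smooth data, (a) follows from the product rule and $\chi(0)=0$. The general case follows by density, and (a) implies the formula for $\T(t)\cE$. Let $\G_*$ be the generator of $\T_{F_*}$, and let $w$ be an eigenfunction for an eigenvalue $\lambda$ with $\re\lambda>\omega_*$. Then $w=(\lambda-\G_*)^{-1}\cE\sM\cJ w$. As $\T_{F_*}$ leaves the range of $\cE$ invariant, $w=\cE U$ for some $U\ne0$, and $\mathsf R(t)e^{t\sM}U=e^{\lambda t}U$. Hence $\lambda=\hat\sM(n)-2\pi in$ for some $n$.
\end{proof}

Taking $\sM=0$ shows that $\omega_*\ge0$. It also shows that, in the presence of age transfer, the linearized semigroup need not be eventually compact.

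\subsection*{Instability Without Unstable Eigenvalues}
The following version of Igari's result \cite{Ig} is proved in Appendix~\ref{AppA}.

\begin{lem}\label{L:igari}
There is a convolution operator $\mathsf H$ on $\Ci$, given by a finite real measure with purely imaginary Fourier coefficients, with the following property. For each $p\ne2$ there is $c_p>0$ such that $\|e^{t\mathsf H}\|_{\ml(L_p(\Ci))}\ge e^{c_pt}$ for $t\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
Let $F:=F_*+\Lambda\cE\mathsf H\cJ-(\omega_*+N)$. By Lemmas~\ref{L:circle} and~\ref{L:igari}, we have $s_\phi\le-N$ and $\|\T(t)\|\ge c\,e^{(\Lambda c_p-\omega_*-N)t}$. For large $\Lambda$ the semigroup is unbounded, so $\phi=0$ is unstable.
\end{proof}

In the phase space of \cite{Wa}, positivity does not prevent this phenomenon.

\begin{prop}\label{P:pos}
Let $p=1$, let $A$ be the Neumann diffusion operator from \eqref{model}, and let $B=0$. There are a locally Lipschitz map $F:X\to X$ with $F(0)=0$ and an equilibrium $\phi\ge0$ satisfying \eqref{F} such that the following hold. Nonnegative data give nonnegative solutions, $s_\phi<0$, and $\phi$ is unstable with respect to initial values $u_0\ge\phi$.
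\end{prop}

\begin{proof}
Take $\mathsf e=\mathbf 1$ and let $\mathsf e'$ be the mean value over $\Omega$. Then $A(a)\mathsf e=0$, and $\cE$, $\cJ$, and $F_*$ are positive. Let $\mu$ be the Riesz product $\prod_{k\ge1}(1+\cos(2\pi5^k\theta))$. It is a probability measure with $0\le\hat\mu(n)\le1/2$ for $n\ne0$. Its convolution powers are Riesz products with constant nonzero coefficients and hence singular \cite[V.7]{Zy}. Convolution with $\mu$ maps $L_r(\Ci)$ boundedly into $L_2(\Ci)$ for some $r\in(1,2)$, see \cite{Bo,Ri}. Write $\langle U\rangle:=\int U\,\rd\theta$, fix $\Lambda>2\omega_*$, and define
\begin{align*}
f(U)&:=\Lambda\big(\mu*U-\tfrac14\langle U\rangle^2\big)+\Lambda\big(\tfrac14\langle U\rangle^2-\mu*U_+\big)_+\,,\\
F(u)&:=F_*u+\cE f(\cJ u)-\tfrac34\Lambda u\,.
\end{align*}
For $U\ge0$ we have $f(U)\ge0$. Thus $F(u)+\frac34\Lambda u\ge0$ for $u\ge0$, and Picard iteration with $A-\frac34\Lambda$ in place of $A$ shows that nonnegativity is preserved. Since $f(1)=\frac34\Lambda$, the function $\phi:=\cE1$ is an equilibrium.

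Let $U=1+V$ with $\|V\|_{L_1}$ small, and put $g:=1-\min\{U_+,1\}$. Then $0\le g\le\min\{1,|V|\}$ and
$$
\big(\tfrac14\langle U\rangle^2-\mu*U_+\big)_+\le\big(\mu*g-\tfrac12\big)_+\le(\mu*g)^2\,.
$$
The integral of the right-hand side is at most $c\|g\|_{L_r}^2\le c\|V\|_{L_1}^{2/r}$. Therefore,
$$
f(1+V)=f(1)+\sM V+O\big(\|V\|_{L_1}^{2/r}\big)\,,\qquad \sM V:=\Lambda\big(\mu*V-\tfrac12\langle V\rangle\big)\,.
$$
Since $\hat\sM\le\Lambda/2$, Lemma~\ref{L:circle} gives $s_\phi\le-\Lambda/4$.

On the other hand, $e^{t\sM}$ is convolution with a measure whose singular part is $\sum_j(t\Lambda)^j\mu^{*j}/j!$. Hence $\|e^{t\sM}\|_{\ml(L_1)}\ge e^{\Lambda t}$. The time-one map of $\partial_tU+\partial_\theta U=f(U)-\frac34\Lambda U$ thus has a derivative at $U=1$ with spectral radius at least $e^{\Lambda/4}$. By Gronwall's inequality its remainder is of order $2/r>1$. Lemma~\ref{L:henry} in the lattice $L_1(\Ci)$ and Lemma~\ref{L:circle}(a) now give the instability.
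\end{proof}

\subsection*{Stability in Spite of Unstable Eigenvalues}
The next lemma is proved in Appendix~\ref{AppB}.

\begin{lem}\label{L:stab}
There are a Fourier multiplier $\sM$ on $L_2(\Ci,\R)$ with $\re\hat\sM\ge-3$ and $\sup\re\hat\sM>0$, and a Lipschitz map $f$ on $L_2(\Ci,\R)$ with $f(U)=o(\|U\|)$, such that $0$ is a stable equilibrium of
\begin{equation}\label{circ}
\partial_tU+\partial_\theta U=\sM U+f(U)\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
Let $F':=F_*+\cE\sM\cJ-\Lambda(1-\cE\cJ)$. The corresponding semigroup still satisfies $\T(t)\cE=\cE\mathsf R(t)e^{t\sM}$. Hence $s_\phi>0$, and on the range $X_\cE$ of $\cE$ the spectrum of $\T(1)$ lies in $\{|z|\ge e^{-3}\}$.

The operator $F'-(F_*-\Lambda)$ takes values in $X_\cE$. So on $X/X_\cE$ the semigroups $\T(t)$ and $e^{-\Lambda t}\T_{F_*}(t)$ induce the same operators. For $\Lambda>\omega_*+4$, the spectrum of $\T(1)$ on this quotient lies in $\{|z|<e^{-4}\}$. Consequently, the circle $|z|=e^{-4}$ does not meet $\sigma(\T(1))$, the spectral projection $P$ for the outer part has range $X_\cE$, and $\T$ decays exponentially on $\ker P$.

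Put $F(u):=F'u+\cE f(\cJ Pu)$. By Lemma~\ref{L:circle}(a) and uniqueness, the solution of \eqref{P} is $\cE U(t)+\T(t)(1-P)u_0$, where $U$ solves \eqref{circ} with $U(0)=\cJ Pu_0$. Thus $0$ is stable.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:igari}}\label{AppA}

Let $(I_k)_{k\ge1}$ list the dyadic subintervals of $[0,1)$, each of them infinitely often. Put $N_k:=4^{k^2}$ and
$$
\Theta(s):=\sum_{k\ge1}\frac{\mathbf 1_{I_k}(s)}{4N_k}\,,\qquad (\mathsf HU)(\theta):=\int_0^1\big(U(\theta+\Theta(s))-U(\theta-\Theta(s))\big)\,\rd s\,.
$$
The symbol $\hat{\mathsf H}(n)=2i\int_0^1\sin(2\pi n\Theta(s))\,\rd s$ is purely imaginary. Moreover, $N_k\Theta\equiv\frac14\mathbf 1_{I_k}+o(1)$ modulo $1$ as $k\to\infty$, uniformly on $[0,1)$.

Fix a power $d$ of $2$. Choose $k_1<\dots<k_d$ with $I_{k_j}=[\frac{j-1}d,\frac jd)$, and let $k_1\to\infty$. For each $(n_1,\dots,n_d)\in\Z^d$ we then have
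\begin{equation}\label{symb}
\hat{\mathsf H}\Big(\sum_jn_jN_{k_j}\Big)\longrightarrow\frac1d\sum_j2i\sin\frac{\pi n_j}2\,.
\end{equation}
Here $2i\sin(\pi n/2)$ is the symbol of $\mathsf Dg:=g(\cdot+\frac14)-g(\cdot-\frac14)$. If $(n_j)\neq0$, then $\sum_jn_jN_{k_j}\ne0$ for large $k_1$. Hence the image of Lebesgue measure under $\theta\mapsto(N_{k_j}\theta)_j$ converges weakly to the Haar measure of $(\Ci)^d$.

For a real trigonometric polynomial $g$ let $U(\theta):=\prod_jg(N_{k_j}\theta)$. The weak convergence and \eqref{symb} give
$$
\|U\|_{L_p}\to\|g\|_{L_p}^d\,,\qquad \|e^{t\mathsf H}U\|_{L_p}\to\|e^{(t/d)\mathsf D}g\|_{L_p}^d\,.
$$
Therefore $\|e^{t\mathsf H}\|\ge\|e^{(t/d)\mathsf D}\|^d$, with norms in $\ml(L_p(\Ci))$.

Since $p\ne2$, there are $g_0,g_1>0$ with $g_0^{p-2}>g_1^{p-2}$. Let $g$ take the values $g_0,g_1,0,0$ on the four quarters of $[0,1)$. Integrating only over the first two quarters, we find for small $s>0$ that
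\begin{align*}
\|e^{s\mathsf D}g\|_{L_p}^p&\ge\tfrac14\big((g_0+sg_1)^p+(g_1-sg_0)^p\big)-cs^2\\
&\ge\|g\|_{L_p}^p+\tfrac p4g_0g_1\big(g_0^{p-2}-g_1^{p-2}\big)s-cs^2\,.
\end{align*}
Thus $\|e^{s\mathsf D}\|\ge1+c_ps$ for some $c_p>0$ and all small $s$. Letting $d\to\infty$ finishes the proof.\qed

\section{Proof of Lemma~\ref{L:stab}}\label{AppB}

Identify a real function $U\in L_2(\Ci)$ with $(x,y,z)\in\ell_2\times\R\times\C^2$, where
$$
x_n:=\hat U(-n-3)\quad(n\ge0)\,,\qquad y:=\hat U(0)\,,\qquad z:=(\hat U(-1),\hat U(-2))\,.
$$
We use the equivalent norm $\|U\|:=|x|+|y|+|z|$. For $n=\sum_jn_j2^j$ in binary notation put $v_n:=\sum_jn_j2^{-j-1}\in[0,1)$. Choose $\sM$ such that the linear part of \eqref{circ} is
$$
x'=Gx\,,\quad y'=0\,,\quad z'=-3z\,,\qquad G:=\operatorname{diag}\big(v_n-\tfrac34+2\pi i(n+3)\big)\,.
$$
Then $\re\hat\sM\ge-3$ and $\sup\re\hat\sM=1/4$. We first stabilize $x$ by a small time-dependent coupling. This coupling is then made autonomous, with $z$ serving as a clock and $y$ as a memory. Below, $d$ is a large power of $2$, $\ve:=1/d$, $\omega:=\ve^2$, and $c$ is independent of $d$.

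\subsection*{A Small Stabilizing Coupling}
We claim that there are $\mathsf K:(\Ci)^2\to\ml(\ell_2)$ with $\sup\|\mathsf K\|+\Lip\mathsf K\le c\ve$ and a constant $C_d\ge1$ such that, for all $\tau_1,\tau_2$,
\begin{equation}\label{ctrl}
x'=\big(G+\mathsf K(\tau_1+t,\tau_2+\omega t)\big)x\quad\text{implies}\quad |x(t)|\le C_d|x(0)|\,,\quad t\ge0\,.
\end{equation}
We have $v_{ld+j}=v_j+\ve v_l$ for $0\le j<d$. So on each block of $d$ consecutive indices, $G$ equals $\Xi+iD$ plus a scalar with real part at most $\ve$, where
$$
\Xi:=\operatorname{diag}(v_j-\tfrac34)_{j<d}\,,\qquad D:=\operatorname{diag}(2\pi j)_{j<d}\,.
$$
Order the basis of $\C^d$ so that the entries of $\Xi$ increase. They then increase in steps of $\ve$, and $\operatorname{tr}\Xi\le-d/4$.

Consider the two pairings $(1,2),(3,4),\dots$ and $(2,3),(4,5),\dots$ of the basis vectors. For $i=1,2$, let $\Xi_i$ arise from $\Xi$ by averaging over each pair of the $i$-th pairing. Let $\Omega_i$ be the skew matrix for which $e^{\Omega_i}$ rotates each of these pairs by a right angle. It commutes with $\Xi_i$. For $s\in\Ci$ let $\Xi(s)$ equal $\Xi_1$ on $[0,\frac14]$ and $\Xi_2$ on $[\frac12,\frac34]$, with linear interpolation in between. Put $\Omega(s):=\varphi(s)\Omega_1+\varphi(s-\frac12)\Omega_2$, where $\varphi$ is a fixed smooth function with integral $1$ and support in $[0,\frac14]$.

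The period map of $w'=(\Xi(\omega t)+\omega\Omega(\omega t))w$ is a weighted permutation matrix. The permutation is the product of the two pairings, which is a $d$-cycle. The $d$-th power of the period map is thus a scalar, and its modulus equals that of the determinant of the period map, namely $e^{\operatorname{tr}\Xi/\omega}\le e^{-d/(4\omega)}$. Hence all solutions decay like $e^{-t/4}$, uniformly in the initial time. On each block define
$$
\mathsf K(\tau_1,\tau_2):=\Xi(\tau_2)-\Xi+\omega\,e^{i\tau_1D}\Omega(\tau_2)e^{-i\tau_1D}\,.
$$
The bounds on $\mathsf K$ follow from $\|\Xi_i-\Xi\|\le\ve$ and $\omega\|D\|\le2\pi\ve$. The substitution $x=e^{i(\tau_1+t)D}w$ in each block gives \eqref{ctrl}.

\subsection*{The Nonlinearity on One Shell}
For $x\ne0$ put $\zeta:=z/(\ve|x|)\in\C^2$, and write $\zeta_j-1=|\zeta_j-1|e^{2\pi i\tau_j}$. Fix a Lipschitz function $g_0=g_0(\zeta)\in[0,1]$ that equals $1$ if both $|\zeta_j-1|$ lie in $[\frac12,\frac32]$ and vanishes unless both lie in $[\frac14,2]$. With $[s]:=\min\{1,\max\{0,s\}\}$ let
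$$
g_1:=[2\ve^{-2}|x|-1]\,,\qquad g_2:=[2|x|-1]\,,\qquad g_3:=[2-\ve^{-2}|x|]\,[2\ve^{-1}y-1]\,.
$$
With $W:=2\pi i\operatorname{diag}(1,\omega)$ and $\mathbf 1:=(1,1)$ define
\begin{align*}
f_x&:=g_0g_2\,\mathsf K(\tau_1,\tau_2)x-g_3x\,,\\
f_y&:=\ve\,[40|x|-1]\,[2-\ve^{-1}y]\,,\\
f_z&:=g_0g_1\big((3+\ell)z+g_2W(z-\ve|x|\mathbf 1)\big)\,,
\end{align*}
where $\ell:=|x|^{-2}\re\langle(\re G)x+f_x,x\rangle$. Note that $\ell\in[-2,1]$ for large $d$. Finally, put $R_d:=10C_d$ and
$$
f_d(U):=[2-\|U\|/R_d]\,(f_x,f_y,f_z)\,.
$$

The map $f_d$ vanishes unless $\ve^2/2\le\|U\|\le2R_d$. It satisfies $\|f_d(U)\|\le c\ve\|U\|$, because $g_3\ne0$ implies $|x|\le4\ve y$ and $g_0\ne0$ implies $|z|\le c\ve|x|$. Moreover, $\Lip f_d\le c$. This is clear for $g_3x$ and $f_y$. In the other terms, $g_0$ and $\tau_j$ have local Lipschitz constants at most $c/(\ve|x|)$ on the support of $g_0$, while $g_1$, $g_2$, and $\ell$ have local Lipschitz constants at most $c/|x|$. These constants are multiplied by quantities of size at most $c\ve|x|$.

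We claim that, for \eqref{circ} with $f=f_d$,
\begin{equation}\label{barrier}
\|U(0)\|\le\ve^3/4\quad\text{implies}\quad \|U(t)\|<R_d\,,\quad t\ge0\,.
\end{equation}
As long as $\|U\|<R_d$, the function $y$ is nondecreasing with $-\ve\le y\le2\ve$. In addition, $|x|'=\ell|x|$ and, if $x\ne0$,
\begin{equation}\label{zeta}
\zeta'=-(1-g_0g_1)(3+\ell)\zeta+g_0g_1g_2W(\zeta-\mathbf 1)\,.
\end{equation}

{\bf (i)} Until the first time $t_1\le\infty$ at which $|x|=1/2$, we have $g_2=0$. By \eqref{zeta}, and since $z'=-3z$ for $|x|\le\ve^2/2$, the quotient $|z|/\max\{|x|,\ve^2/2\}$ does not increase. It is thus at most $\ve/2$. If $t_1<\infty$, then $|\zeta(t_1)|\le1/2$. Also $y(t_1)\ge\ve$, because $|x|$ needs a time of at least $\log10>2$ to grow from $1/20$ to $1/2$.

{\bf (ii)} After $t_1$, and as long as $|x|\ge\ve^2$, we have $g_1=1$. By \eqref{zeta}, the moduli $|\zeta_j-1|\in[\frac12,\frac32]$ remain constant and $g_0=1$. In particular, $|z|\le4\ve|x|$. On each time interval on which $|x|\ge1$ we have $g_2=1$, $g_3=0$, $\tau_1'=1$, and $\tau_2'=\omega$. Hence $|x|\le C_d$ by \eqref{ctrl}.

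{\bf (iii)} If $|x|$ falls to $\ve^2$ after $t_1$, then $g_3=1$, $g_2=0$, and $\ell<0$ from then on. So neither $|x|$ nor $|z|$ increases any more.

In all cases $\|U\|\le C_d+2\ve+4\ve C_d$, which proves \eqref{barrier}.

\subsection*{Gluing the Shells}
Let $d$ run through the large powers of $2$. Choose $r_d>0$ recursively so small that $2R_{2d}r_{2d}<r_d/(4d^3)$ and $R_dr_d\to0$, and put
$$
f(U):=\sum_dr_d\,f_d(U/r_d)\,.
$$
The summands are supported in disjoint shells. Hence $f$ is Lipschitz continuous and $f(U)=o(\|U\|)$. For $r_d/(4d^3)\le\|U\|\le R_dr_d$, the map $f$ coincides with the summand of index $d$. Suppose that a solution starting in $\{\|U\|\le r_d/(4d^3)\}$ reached the sphere $\|U\|=R_dr_d$. Its rescaled part after the last preceding exit from that ball would then contradict \eqref{barrier}. Thus $0$ is stable.\qed

\end{document}
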